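\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}

\def\vep{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ee}{\mathbf e}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Sharp quasi-shadowing]{Sharp quasi-shadowing for nonuniformly partially hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liao and Zu proved a quasi-shadowing theorem for nonuniformly partially hyperbolic sets of $C^{1+\alpha}$ diffeomorphisms whose nonuniformity $\vep$ is sufficiently small. We prove it in the whole range $\vep<\alpha\min\{\lambda,\mu\}$, where $\lambda,\mu$ are the hyperbolic rates, and show that it fails outside this range. The error is linear in the jumps of the pseudo-orbit and decays exponentially away from them. We also determine the smoothness that is needed: quasi-closing holds for all ergodic measures of all $C^{1,\omega}$ diffeomorphisms if and only if the modulus $\omega$ is H\"older. In particular, Katok's closing lemma fails for every other modulus. Finally, we construct a $C^1$ diffeomorphism of $\T^2$ which is topologically conjugate to a minimal translation and whose invariant measure is hyperbolic.
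\end{abstract}

\maketitle

\section{Introduction}

Shadowing theorems turn approximate orbits into genuine ones, and much of what is known about periodic orbits and entropy in smooth dynamics rests on them. In the presence of a center direction, genuine orbits must be replaced by sequences which may slide along the center. This paper concerns such quasi-shadowing on Pesin sets. We ask how accurate it is, how much nonuniformity it tolerates, and how much smoothness it needs. In what follows $f$ is a diffeomorphism of a closed Riemannian manifold $M$, and invariant measures are Borel probabilities.

\medskip
\noindent{\bf (1) Shadowing for hyperbolic systems.}
The shadowing and closing lemmas for uniformly hyperbolic sets are due to Anosov and Bowen, see \cite{Bow}. Katok \cite{Kat} extended them to the Pesin blocks of a $C^{1+\alpha}$ diffeomorphism. He deduced that the entropy of a hyperbolic measure, that is, one without zero Lyapunov exponents, is a lower bound for the growth rate of periodic points. Exponential and Lipschitz forms of nonuniform shadowing are discussed by Sun and Tian \cite{ST}.

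\medskip
\noindent{\bf (2) Quasi-shadowing for partially hyperbolic systems.}
Under uniform partial hyperbolicity, Hu, Zhou and Zhu \cite{HZZ} traced pseudo-orbits by sequences which are corrected along the center at every step. Kryzhevich and Tikhomirov \cite{KT} obtained a Lipschitz version along center leaves for dynamically coherent systems. Backes and Dragi\v cevi\'c \cite{BD} treated partial dichotomies on Banach spaces.

\medskip
\noindent{\bf (3) Quasi-shadowing for nonuniformly partially hyperbolic systems.}
We use the following form of the Pesin blocks.

\begin{Definition}\label{def}
Let $\lambda,\mu,\vep>0$ and $\lambda',\mu'\in\R$ satisfy
\begin{equation}\label{gap}
-\lambda'\le\mu',\qquad \vep<\min\{\lambda-\lambda',\,\mu-\mu'\}.
\end{equation}
For $k\ge1$, a point $x$ belongs to $\Lambda_k$ if its orbit carries a $Df$-invariant splitting $E^s\oplus E^c\oplus E^u$ whose projections satisfy, at $f^l(x)$ and with $K=e^{\vep(k+|l|)}$,
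\begin{align*}
\|Df^nP^s\|&\le Ke^{-\lambda n},& \|Df^{n}P^c\|&\le Ke^{\mu' n},\\
\|Df^{-n}P^u\|&\le Ke^{-\mu n},& \|Df^{-n}P^c\|&\le Ke^{\lambda' n}
\end{align*}
for all $l\in\Z$ and $n\ge0$. Trivial summands are allowed. We call $\Lambda=\bigcup_k\Lambda_k$ a nonuniformly partially hyperbolic set.
\end{Definition}

\begin{Remark}
The blocks are compact and $f^{\pm1}(\Lambda_k)\subset\Lambda_{k+1}$. Condition \eqref{gap} makes the splitting unique (see the proof of Proposition \ref{holder}), so that the center direction is well defined. By the Oseledets theorem, every ergodic measure gives full weight to such a set, with $E^c$ the space of zero exponents and with $\vep$ as small as we like; see \cite{BP}.
\end{Remark}

Liao and Zu \cite{LZ} proved the following for $C^{1+\alpha}$ diffeomorphisms, when $\vep$ is much smaller than the rates and the gaps between them. Suppose that a pseudo-orbit has small enough jumps and that its block index changes by at most one at each step. Then it is traced, within a prescribed fraction of the size of the Pesin charts, by a sequence which moves along a fake center foliation only when the pseudo-orbit jumps. Our first result strengthens this theorem.

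By a \emph{$\{\delta_k\}$ pseudo-orbit} we mean a sequence $\{z_i\}_{i\in\Z}\subset\Lambda$, together with a nonempty set $J\subset\Z$ and positive integers $\{k_j\}_{j\in J}$, such that
\begin{itemize}
\item[(a)] $z_i=f(z_{i-1})$ for $i\notin J$;
\item[(b)] $f(z_{j-1}),z_j\in\Lambda_{k_j}$ and $\rho_j:=d(f(z_{j-1}),z_j)\le\delta_{k_j}$ for $j\in J$.
\end{itemize}
No relation between the different $k_j$ is required. Cutting $\Z$ between $j-1$ and $j$ for each $j\in J$ divides it into intervals, which we call \emph{segments}.

A \emph{center plaque family} at $z\in\Lambda$ is given by a continuous map $\phi:T_zM\times E^c(z)\to E^s(z)\oplus E^u(z)$ with $|\phi(v,t)|\le|t|$, where $|\cdot|$ is the Lyapunov norm of Section \ref{uph}. Its plaques are
\[
\mathcal W^c(\exp_zv)=\{\exp_z(v+t+\phi(v,t)):t\in E^c(z)\},
\]
where $\exp_z$ is restricted to vectors shorter than the injectivity radius. The fake center foliations of \cite{LZ} are examples. So are the \emph{flat} plaques, $\phi=0$, which involve no auxiliary choice.

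Let $0<\alpha\le1$. When $\vep<\alpha\min\{\lambda,\mu\}$, we may choose $\sigma>0$, as small as we wish, with
\begin{equation}\label{sigma}
\vep+6\sigma\le\min\{\alpha\lambda,\ \alpha\mu,\ \lambda-\lambda',\ \mu-\mu'\}.
\end{equation}
The influence of the jumps at time $i$ is measured by
\[
w_i=\sup_{j\in J}\ e^{\vep k_j}\rho_j\,\min\{e^{-(\lambda-3\sigma)(i-j)},\ e^{-(\mu-3\sigma)(j-i)}\}.
\]

\begin{Main}\label{thA}
Let $f$ be $C^{1+\alpha}$ and suppose that $\vep<\alpha\min\{\lambda,\mu\}$. For every $\sigma$ as in \eqref{sigma} there are $C,N,\delta>0$ with the following property. Let $\{z_i\}$ be a $\{\delta e^{-Nk}\}$ pseudo-orbit, and let a center plaque family $\mathcal W^c_j$ be given at $z_j$ for each $j\in J$. Then there is a sequence $\{y_i\}_{i\in\Z}$ such that
\begin{itemize}
\item[(i)] $y_i=f(y_{i-1})$ for $i\notin J$, and $y_j\in\mathcal W^c_j(f(y_{j-1}))$ for $j\in J$;
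\item[(ii)] $d(y_i,z_i)\le Cw_i$ and $d(f(y_{i-1}),z_i)\le Cw_i$ for all $i$;
\item[(iii)] $y_i\in\exp_{z_i}(E^s\oplus E^u)$ whenever $i$ is the first point of a finite segment at which $w$ attains its minimum over that segment.
\end{itemize}
If all the data are $p$-periodic, then $\{y_i\}$ can be taken $p$-periodic. If the plaques are flat, then {\rm(i)--(iii)} determine $\{y_i\}$ uniquely.
\end{Main}

Thus the error and the center corrections are linear in the jumps. The error decays away from the jumps at almost the full hyperbolic rates, although the center may expand or contract. The blocks of \cite{LZ} are defined without projections; in Section \ref{compare} we check that their theorem follows from Theorem \ref{thA}.

Applying Theorem \ref{thA} with flat plaques to $\{x,f(x),\dots,f^{p-1}(x)\}^\infty$ gives the quasi-closing property.

\begin{Cor}\label{closing}
In the setting of Theorem \ref{thA}, let $x,f^p(x)\in\Lambda_k$ and $\rho=d(x,f^p(x))\le\delta e^{-Nk}$. There is $y\in M$ with
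\begin{equation}\label{qp}
\exp_x^{-1}(f^p(y))-\exp_x^{-1}(y)\in E^c(x),
\end{equation}
such that $d(f^p(y),x)\le Ce^{\vep k}\rho$ and, for $0\le i<p$,
\[
d(f^i(x),f^i(y))\le Ce^{\vep k}\rho\,\max\{e^{-(\lambda-3\sigma)i},e^{-(\mu-3\sigma)(p-i)}\}.
\]
\end{Cor}

Call $y$ \emph{$\eta$-quasi-periodic of period $p$} if \eqref{qp} holds for some $x\in\Lambda$ within distance $\eta$ of both $y$ and $f^p(y)$. The entropy bound of \cite{Kat,LZ} then takes the following form.

\begin{Cor}\label{count}
In the setting of Theorem \ref{thA}, let $m$ be ergodic with $m(\Lambda)=1$, and let $\gamma>0$. There is $r>0$ such that, for every $\eta>0$ and all $p$ in a set with bounded gaps, some $(p,r)$-separated set consists of at least $e^{p(h_m(f)-\gamma)}$ $\eta$-quasi-periodic points of period $p$.
\end{Cor}

The range of $\vep$ in Theorem \ref{thA} cannot be enlarged, even for a single jump and without any rate.

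\begin{Main}\label{thB}
Let $0<\alpha\le1$, and let the parameters satisfy \eqref{gap} and $\vep\ge\alpha\min\{\lambda,\mu\}$. There are a $C^{1+\alpha}$ diffeomorphism $f$ of $S^2\times\T^2$, numbers $k\ge1$ and $\eta>0$, and points $x_n,x_n'\in\Lambda_k$ with trivial center and $d(x_n,x_n')\to0$, such that for each $n$ no point $y$ satisfies
\[
d(f^{-i}(y),f^{-i}(x_n))\le\eta\quad\text{and}\quad d(f^{i}(y),f^{i}(x'_n))\le\eta\qquad\text{for all }i\ge0.
\]
\end{Main}

\medskip
\noindent{\bf (4) Quasi-shadowing below H\"older regularity.}
Pugh \cite{Pugh} showed that Pesin's stable manifold theorem fails in class $C^1$. Bonatti, Crovisier and Shinohara \cite{BCS} found $C^1$ diffeomorphisms with hyperbolic measures whose stable and unstable sets are trivial. Those measures live on adding machines and are limits of periodic measures. In the other direction, shadowing and closing survive in class $C^1$ when the hyperbolic splitting is dominated, see \cite{ST}. By work of Cao, Mi and Zou \cite{CMZ}, they also survive when it extends to a continuous invariant splitting near the support of the measure. We determine what happens when nothing is assumed about the splitting.

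A \emph{modulus} is a continuous, concave, increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. It is \emph{H\"older} if $\omega(r)=O(r^\alpha)$ as $r\to0$, for some $\alpha>0$. A map is $C^{1,\omega}$ if in charts its derivative has modulus of continuity $O(\omega)$. Given an ergodic measure, let $E^c$ be its Oseledets space of zero exponents. A set $\Gamma$ of regular points has the \emph{quasi-closing property} if for each $\eta>0$ there is $\beta>0$ such that, whenever $x,f^p(x)\in\Gamma$ and $d(x,f^p(x))<\beta$, some $y$ satisfies \eqref{qp} and $d(f^i(x),f^i(y))\le\eta$ for $0\le i\le p$.

\begin{Main}\label{thC}
For a modulus $\omega$ the following are equivalent.
\begin{itemize}
\item[(i)] $\omega$ is H\"older.
\item[(ii)] For every $C^{1,\omega}$ diffeomorphism of a closed manifold and every ergodic measure, some set of positive measure has the quasi-closing property.
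\end{itemize}
More precisely, if $\omega$ is not H\"older, there are a $C^{1,\omega}$ diffeomorphism $f$ of $S^2\times\T^2$, a hyperbolic ergodic measure $m$, a number $\eta>0$ and integers $p_n\to\infty$ with the following property. For $m$-almost every $x$ we have $f^{p_n}(x)\to x$, but for all large $n$ no orbit $\eta$-shadows $\{x,\dots,f^{p_n-1}(x)\}^\infty$.
\end{Main}

Hence no other choice of Pesin blocks can restore Katok's shadowing or closing lemma below H\"older regularity. This includes moduli such as $\exp(-\sqrt{\ln(1/r)})$, which are much stronger than the Dini condition requires. In class $C^1$, periodic orbits can be absent altogether.

\begin{Main}\label{thD}
There is a $C^1$ diffeomorphism of $\T^2$, topologically conjugate to a minimal translation, whose unique invariant measure has Lyapunov exponents $-\chi<0<\chi$.
\end{Main}

The product of this map with a linear Anosov map is a $C^1$ diffeomorphism of $\T^4$ with a hyperbolic ergodic measure of positive entropy and no periodic point. So the entropy bounds of \cite{Kat,LZ} are false in class $C^1$. We do not decide whether this last phenomenon can occur on a surface.

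Sections \ref{uph} and \ref{qs} contain the positive results. Theorems \ref{thB}, \ref{thC} and \ref{thD} are proved in Sections \ref{range}, \ref{modulus} and \ref{torus}.

\section{Uniform partial hyperbolicity along pseudo-orbits}\label{uph}

In this section and the next, $f$ is $C^{1+\alpha}$ and \eqref{sigma} holds. Let $L\ge2$ bound $\|Df^{\pm1}\|$. The sign $\lesssim$ hides constants depending only on $f$, $\alpha$, $\sigma$ and the parameters of Definition \ref{def}. For $r=1,2,3$ put
\[
\lambda_r=\lambda-r\sigma,\quad \mu_r=\mu-r\sigma,\quad \lambda'_r=\lambda'+r\sigma,\quad \mu'_r=\mu'+r\sigma .
\]
For $x\in\Lambda$ and $v\in T_xM$ write $v^a=P^av$. As in \cite{LZ}, the Lyapunov norm is $|v|=\max\{|v^s|,|v^c|,|v^u|\}$, where
\begin{gather*}
|v^s|=\sum_{n\ge0}e^{\lambda_1n}\|Df^nv^s\|,\qquad |v^u|=\sum_{n\ge0}e^{\mu_1n}\|Df^{-n}v^u\|,\\
|v^c|=\sum_{n\ge0}e^{-\mu_1'n}\|Df^nv^c\|+\sum_{n\ge1}e^{-\lambda_1'n}\|Df^{-n}v^c\|.
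\end{gather*}
On $\Lambda_k$ the $n$-th term of each series is at most $e^{\vep k}e^{-\sigma n}\|v\|$. Shifting the index and using $-\lambda_1'\le\mu_1'$, we get
\begin{equation}\label{rates}
\begin{gathered}
|Dfv^s|\le e^{-\lambda_1}|v^s|,\qquad |Dfv^u|\ge e^{\mu_1}|v^u|,\\
e^{-\lambda_1'}|v^c|\le|Dfv^c|\le e^{\mu_1'}|v^c|.
\end{gathered}
\end{equation}
Let $Q(x)=\max\{|v|:v\in T_xM,\ \|v\|=1\}\ge1$ and
\[
q(x)=\sum_{l\in\Z}e^{-(\vep+\sigma)|l|}Q(f^l(x)).
\]
There is $C_0\ge1$ such that for $x\in\Lambda_k$,
\begin{equation}\label{norms}
\tfrac13\|v\|\le|v|\le q(x)\|v\|,\qquad 1\le q(x)\le C_0e^{\vep k},\qquad q(f^{\pm1}(x))\le e^{\vep+\sigma}q(x).
\end{equation}
The function $q$ will replace the block index. Unlike the index, it is continuous on each block, and this is why the $k_j$ may be unrelated.

\subsection{H\"older continuity on the blocks}
The first estimate below is the usual H\"older continuity of the splitting, compare \cite{BP}. We include the proof because we need it in the whole range \eqref{gap}.

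\begin{Prop}\label{holder}
There is $\theta\in(0,\alpha]$ with the following property. Let $x,y\in\Lambda_k$, let $T$ be parallel transport along a minimizing geodesic from $x$ to $y$, and let $v\in T_xM$ with $\|v\|=1$. Then each of
\[
\|P^a_yTP^b_x\|\ \ (a\ne b),\qquad \big||Tv|-|v|\big|,\qquad |q(x)-q(y)|
\]
is $\lesssim e^{2\vep k}d(x,y)^\theta$.
\end{Prop}

\begin{proof}
We may assume $\rho=d(x,y)\le1$. Let $T_n$ be such a transport from $f^n(x)$ to $f^n(y)$, with $T_0=T$. Since $Df^{\pm1}$ is $\alpha$-H\"older and $d(f^n(x),f^n(y))\le L^{|n|}\rho$, telescoping gives $B>1$ with
\begin{equation}\label{tele}
\|T_nD_xf^n-D_yf^nT\|\le B^{|n|}\rho^\alpha,\qquad n\in\Z.
\end{equation}
Let $(a,b)$ be $(c,s)$, $(u,c)$ or $(u,s)$, and put $\gamma=\min\{\lambda-\lambda',\mu-\mu'\}-\vep>0$. Note that $\lambda+\mu\ge(\lambda-\lambda')+(\mu-\mu')$. From
\[
P^a_yTP^b_x=(Df^{-n}P^a_{f^n(y)})(D_yf^nTP^b_x),
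\]
Definition \ref{def} and \eqref{tele}, we obtain a constant $B_1>1$ with
\[
\|P^a_yTP^b_x\|\le e^{2\vep k}(e^{-\gamma n}+B_1^n\rho^\alpha),\qquad n\ge0.
\]
The other three pairs are treated with $f^{-1}$. For two splittings at the same point, letting $n\to\infty$ shows that they coincide. For $\rho>0$, the choice $n=\lfloor\alpha\ln(1/\rho)/(2\ln B_1)\rfloor$ gives the first estimate.

Next, $P^a_yT-TP^a_x=\sum_{b\ne a}(P^a_yTP^b_x-P^b_yTP^a_x)$. Together with \eqref{tele}, this shows that the $n$-th terms of the series defining $|(Tv)^a|$ and $|v^a|$ differ by $\lesssim e^{2\vep k}B_2^n\rho^\theta$, for some constant $B_2>1$. Both terms are also at most $e^{\vep k}e^{-\sigma n}$. For small $t>0$,
\begin{equation}\label{interp}
\sum_{n\ge0}\min\{e^{-\sigma n},B_2^n\rho^\theta\}\le\rho^{t\theta}\sum_{n\ge0}e^{-(1-t)\sigma n}B_2^{tn}\lesssim\rho^{t\theta}.
\end{equation}
This proves the second estimate, with a smaller $\theta$. It follows that
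\[
|Q(f^l(x))-Q(f^l(y))|\lesssim\min\{e^{\vep(k+|l|)},\ e^{2\vep(k+|l|)}(L^{|l|}\rho)^\theta\}.
\]
Summing as in \eqref{interp} and decreasing $\theta$ once more gives the third estimate.
\end{proof}

\subsection{Charts along a pseudo-orbit}
Set $N=3\vep/\theta$, and consider a $\{\delta e^{-Nk}\}$ pseudo-orbit with $\delta\le1$. Then
\begin{equation}\label{small}
e^{3\vep k_j}\rho_j^\theta\le\delta^\theta,\qquad w_i\le\delta,\qquad w_{i-1}\le e^{\lambda_3}w_i,\qquad w_{i+1}\le e^{\mu_3}w_i .
\end{equation}
Let $F_i=\exp_{z_i}^{-1}\circ f\circ\exp_{z_{i-1}}$.

\begin{Prop}\label{charts}
Given $C,\tau>0$, the following holds if $\delta$ is small enough. We have $\sup_iq(z_i)w_i<\infty$, and on the ball $\|v\|\le Cw_{i-1}$ we can write $F_i(v)=b_i+A_iv+R_i(v)$, where
\begin{itemize}
\item[(i)] $A_i$ is a linear isomorphism which respects the splittings and satisfies \eqref{rates} with $\lambda_2,\mu_2,\lambda_2',\mu_2'$ in place of $\lambda_1,\mu_1,\lambda_1',\mu_1'$;
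\item[(ii)] $|b_i|\le C_0w_i$, and $b_i=0$ for $i\notin J$;
\item[(iii)] $R_i(0)=0$ and $|R_i(v)-R_i(v')|\le\tau\|v-v'\|$.
\end{itemize}
\end{Prop}

\begin{proof}
Put $b_i=F_i(0)$. Then (ii) follows from \eqref{norms}. For $i\notin J$ let $A_i=D_{z_{i-1}}f$. For $j\in J$ let $T$ be the transport from $\hat z_j=f(z_{j-1})$ to $z_j$, and set
\[
I_j=\sum_{a\in\{s,c,u\}}P^a_{z_j}TP^a_{\hat z_j},\qquad A_j=I_jD_{z_{j-1}}f.
\]
By Proposition \ref{holder}, \eqref{norms} and \eqref{small},
\[
q(z_j)\|I_j-T\|\lesssim\delta^\theta,\qquad \big||I_jv|-|v|\big|\lesssim\delta^\theta|v|,\qquad |q(z_j)-q(\hat z_j)|\lesssim\delta^\theta .
\]
So for small $\delta$ the ratios $|I_jv|/|v|$ and $q(z_j)/q(\hat z_j)$ lie in $[e^{-\sigma},e^\sigma]$. This proves (i). It also gives $q(z_i)\le e^{(\vep+2\sigma)|i-j|}q(z_j)$ for all $i,j$. By \eqref{sigma} we have $\vep+2\sigma\le\alpha\min\{\lambda_3,\mu_3\}$, and therefore
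\begin{equation}\label{key}
q(z_i)w_i^\alpha\le\sup_{j\in J}q(z_j)(e^{\vep k_j}\rho_j)^\alpha\le C_0\delta^\alpha .
\end{equation}
In particular $q(z_i)w_i$ is bounded.

The maps $DF_i$ are uniformly $\alpha$-H\"older on balls of a fixed radius. Moreover $DF_i(0)=A_i$ for $i\notin J$, and $\|DF_j(0)-A_j\|\lesssim\rho_j+\|I_j-T\|$ for $j\in J$. For $\|v\|\le Cw_{i-1}$ we conclude from \eqref{small} and \eqref{key} that
\[
q(z_i)\|DR_i(v)\|\lesssim C^\alpha\delta^\alpha+\delta^\theta .
\]
This gives (iii) when $\delta$ is small.
\end{proof}

\section{Quasi-shadowing property}\label{qs}

We use the Lyapunov--Perron method, as in \cite{HZZ,BD}, and the Schauder--Tychonoff theorem, as in \cite{KT}. The main point is to solve the center equation on each segment outwards from the time at which $w$ is smallest.

\begin{proof}[\bf Proof of Theorem \ref{thA}]
Put
\[
C_1=\frac{e^{\lambda+\mu}}{1-e^{-\sigma}},\quad C_2=C_1(2C_0+3+e^{\lambda+\mu}),\quad C=6C_2,\quad \tau=\frac1{2C_1Ce^{\lambda}},
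\]
and take $\delta$ from Proposition \ref{charts}. If all $\rho_j$ vanish, then $y_i=z_i$ is the only solution. So assume that $w_i>0$ for all $i$.

\smallskip
\noindent(I) \emph{The linear problem.}
On a segment $I$ we have $w_i=\max\{a_Ie^{-\lambda_3i},a_I'e^{\mu_3i}\}$ with constants $a_I,a'_I\ge0$. If $I$ is finite, let $i_I$ be the first minimum point of $w$ in $I$. If $I$ is unbounded above, then $a'_I=0$ and we set $i_I=+\infty$. If $I$ is unbounded below, then $a_I=0$ and we set $i_I=-\infty$. In all cases $w_i$ equals the first term for $i<i_I$ and the second for $i>i_I$. Hence, for $i,l\in I$,
\begin{equation}\label{valley}
\begin{aligned}
w_l&\le e^{\lambda}e^{-\lambda_3(l-i)}w_i&&\text{if } i\le l\le i_I,\\
w_l&\le e^{\mu}e^{-\mu_3(i-l)}w_i&&\text{if } i_I\le l\le i.
\end{aligned}
\end{equation}
Let $A(i,l):T_{z_l}M\to T_{z_i}M$ be the cocycle generated by the $A_i$. For a sequence $g_l\in T_{z_l}M$ with $|g_l|=O(w_l)$, define $\mathcal Gg$ by
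\[
(\mathcal Gg)^s_i=\sum_{l\le i}A(i,l)g^s_l,\qquad (\mathcal Gg)^u_i=-\sum_{l>i}A(i,l)g^u_l
\]
and, for $i\in I$,
\[
(\mathcal Gg)^c_i=\sum_{i_I<l\le i}A(i,l)g^c_l-\sum_{i<l\le i_I}A(i,l)g^c_l .
\]
At most one of the last two sums is nonempty, and only indices $l\in I\setminus J$ occur in them. Each of $\lambda_2-\lambda_3$, $\mu_2-\mu_3$, $\lambda_3-\lambda_2'$ and $\mu_3-\mu_2'$ is at least $\sigma$. So Proposition \ref{charts}(i), \eqref{small} and \eqref{valley} bound all the sums by geometric series, and
\begin{equation}\label{green}
|(\mathcal Gg)_i|\le C_1w_i\sup_l\frac{|g_l|}{w_l},\qquad |(\mathcal Gg)^c_i|\le C_1w_i\sup_{l\notin J}\frac{|g_l|}{w_l},
\end{equation}
where an empty supremum is zero. The sequence $v=\mathcal Gg$ satisfies
\begin{equation}\label{lin}
v_i^a=A_iv_{i-1}^a+g_i^a
\end{equation}
for $a=s,u$ and all $i$, and for $a=c$ and $i\notin J$. Also $v^c_{i_I}=0$ for every finite segment $I$.

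\smallskip
\noindent(II) \emph{Existence.}
Let $\mathcal K$ be the set of sequences $v_i\in T_{z_i}M$ with $|v_i|\le C_2w_i$ and $|v_i^c|\le w_i$. It is convex, and compact in the product topology. For $v\in\mathcal K$ put $g_i(v)=R_i(v_{i-1})$ if $i\notin J$. For $j\in J$ put
\[
t_j=(v_j-F_j(v_{j-1}))^c,\qquad g_j(v)=b_j+R_j(v_{j-1})+\phi_j(F_j(v_{j-1}),t_j),
\]
where $\phi_j$ defines $\mathcal W^c_j$. By Proposition \ref{charts} and \eqref{small},
\[
|R_i(v_{i-1})|\le\tau Ce^\lambda w_i=\frac{w_i}{2C_1}.
\]
Since $t_j=v_j^c-b_j^c-A_jv_{j-1}^c-R_j(v_{j-1})^c$, we also have
\[
|t_j|\le(C_0+2+e^{\lambda+\mu})w_j .
\]
Thus $|g_i(v)|\le(C_2/C_1)w_i$ for all $i$, and $|g_i(v)|\le w_i/(2C_1)$ for $i\notin J$. By \eqref{green}, the map $v\mapsto\mathcal Gg(v)$ sends $\mathcal K$ into itself. It is continuous, because each of its coordinates is a uniformly convergent series of continuous functions. Hence it has a fixed point $v$. For $p$-periodic data the map preserves the $p$-periodic elements of $\mathcal K$, and we take the fixed point among them.

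By \eqref{lin} and the definition of $t_j$, we have $v_i=F_i(v_{i-1})$ for $i\notin J$, and
\[
v_j=F_j(v_{j-1})+t_j+\phi_j(F_j(v_{j-1}),t_j),\qquad j\in J .
\]
In particular $|F_i(v_{i-1})|\le2C_2w_i$. By \eqref{norms}, the points $y_i=\exp_{z_i}v_i$ satisfy (i)--(iii).

\smallskip
\noindent(III) \emph{Uniqueness.}
Let the plaques be flat, and let $y_i=\exp_{z_i}v_i$ satisfy (i)--(iii), so that $\|v_i\|\le Cw_i$. Then $v$ solves \eqref{lin} with $g_i=b_i+R_i(v_{i-1})$. The difference $u=v-\mathcal Gg$ solves the homogeneous equations, and $\|u_i\|=O(w_i)$. Since $q(z_i)w_i$ is bounded, so is $|u_i|$. This forces $u^s=u^u=0$.

On a finite segment $u^c$ vanishes at $i_I$, and hence everywhere. On a segment $[j,\infty)$ we have $u^c_{j+n}=Df^nu^c_j$, and Definition \ref{def} gives
\[
\|u^c_j\|\le e^{\vep k_j}e^{(\vep+\lambda')n}\|u_{j+n}\|=O(e^{(\vep+\lambda'-\lambda_3)n})\longrightarrow0 .
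\]
A segment unbounded below is treated symmetrically. So $v=\mathcal Gg$. If $v'$ is a second solution and $\Delta=\sup_i\|v_i-v_i'\|/w_i\le 2C$, then \eqref{green} gives $\Delta\le3C_1\tau e^\lambda\Delta\le\Delta/2$. Hence $v=v'$.
\end{proof}

\subsection{Comparison with the theorem of Liao and Zu}\label{compare}
After renaming the rates, the $k$-th block of \cite{LZ} is defined by the four inequalities of Definition \ref{def} for the restrictions $Df^{\pm n}|_{E^a}$, with $K=e^{\vep_0(k+|l|)}$ and $\vep_0$ small. Let $\gamma=\frac12\min\{\lambda-\lambda',\mu-\mu'\}$ and assume $\vep_0\le\min\{\gamma,\lambda,\mu\}$. For a unit vector $v$ at $f^l(x)$ put $S=\|v^s\|+\|v^c\|+\|v^u\|$. Then
\[
\|v^u\|\le Ke^{(\vep_0-\mu)n}\|Df^n(v-v^s-v^c)\|\le KL^n+K^2e^{-\gamma n}S,
\]
and $\|v^s\|$ has the same bound. Therefore
\[
S\le1+2\|v^s\|+2\|v^u\|\le5KL^n+4K^2e^{-\gamma n}S.
\]
Taking $n=\lceil\gamma^{-1}\ln(8K^2)\rceil$ gives $S\lesssim K^{1+2\gamma^{-1}\ln L}$. So their $k$-th block lies in our $\Lambda_{k+k_0}$, where $k_0$ is fixed and $\vep=(2+2\gamma^{-1}\ln L)\vep_0$. For small $\vep_0$, condition \eqref{sigma} holds with $\sigma=\vep_0$, and $|\cdot|$ is then their Lyapunov norm.

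Now let $z_i$ lie in their block of index $s_i$, with $|s_{i+1}-s_i|\le1$. Take $k_j=s_j+2+k_0$. Given $\eta>0$, require the jumps to satisfy also $Ce^{\vep k_j}\rho_j\le\eta e^{-s_j\vep_0/\alpha}$. As $\vep_0/\alpha\le\min\{\lambda_3,\mu_3\}$, we get $Cw_i\le\eta e^{-s_i\vep_0/\alpha}$ for all $i$. Theorem \ref{thA}, applied to the fake center leaves, thus gives the quasi-shadowing estimate proved in \cite[Section 3]{LZ}.

\subsection{The growth of quasi-periodic orbits}

\begin{proof}[\bf Proof of Corollary \ref{count}]
Write $B_p(x,r)$ for the closed Bowen ball. The Brin--Katok formula \cite{BK} states that $\lim_{r\to0}\varliminf_{p\to\infty}-\frac1p\ln m(B_p(x,r))=h_m(f)$ almost everywhere. So there are $r,k,p_0$ and a set $\Gamma\subset\Lambda_k$ of positive measure on which $m(B_p(x,3r))\le e^{-p(h_m(f)-\gamma/2)}$ for $p\ge p_0$. Choose $E\subset\Gamma$ of positive measure and of diameter $\rho$, with $\rho\le\delta e^{-Nk}$ and $Ce^{\vep k}\rho\le\min\{r,\eta\}$.

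By Khintchine's recurrence theorem, the set of $p$ with $m(E\cap f^{-p}E)\ge m(E)^2/2$ has bounded gaps. For large such $p$, a maximal $(p,3r)$-separated subset of $E\cap f^{-p}E$ has at least $e^{p(h_m(f)-\gamma)}$ points. Corollary \ref{closing} turns them into $(p,r)$-separated $\eta$-quasi-periodic points.
\end{proof}

\section{The range of the nonuniformity}\label{range}

The examples in this section and the next are skew products over a horseshoe. Given a finite alphabet $\mathcal A$ and a large $\kappa$, let $g$ be a smooth diffeomorphism of $S^2$ with an affine horseshoe $\Sigma=\mathcal A^\Z$. Thus $\Sigma$ is locally maximal, $g|_\Sigma$ is the shift, and $Dg=\pm\operatorname{diag}(e^\kappa,e^{-\kappa})$ in flat coordinates near $\Sigma$. There are $\eta_0>0$ and $B>1$ with the following properties.
\begin{itemize}
\item[(H1)] If $\xi^{(i)}\in\Sigma$ and $d(g^i(\zeta),\xi^{(i)})\le\eta_0$ for all $i\in\Z$, then $\zeta\in\Sigma$ and $\zeta_i=\xi^{(i)}_0$ for all $i$.
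\item[(H2)] If $Z\subset\Sigma$ is determined by the coordinates $0,\dots,l$, there is a smooth $\psi_Z:S^2\to[0,1]$, equal to $1$ near $Z$ and to $0$ near $\Sigma\setminus Z$, with $\|\psi_Z\|_{C^2}\le B^{l+1}$.
\end{itemize}
The second holds because the distance from $Z$ to $\Sigma\setminus Z$ is at least a constant times $e^{-\kappa l}$.

The mechanism behind Theorem \ref{thB} goes back to Perron \cite{Per}; compare also \cite{Pugh}. A transient expansion amplifies a small nonlinear term until it destroys the contraction.

\begin{proof}[\bf Proof of Theorem \ref{thB}]
The statement is symmetric under $f\mapsto f^{-1}$, so we may assume $\vep\ge\alpha\lambda$.

\smallskip
\noindent(I) \emph{The map.}
Let $\mathcal A=\{0,1,2,3\}$, $\kappa\ge\max\{\lambda,\mu\}$, $\gamma=(\alpha+4)\lambda$ and $z_*=(1,0)$. For $z=(u,v)\in\R^2$ put
\begin{align*}
h_0(z)&=z_*+e^{-\lambda}(z-z_*),& h_1(z)&=e^{-\lambda}(u,\ e^{-\gamma}v),\\
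h_2(z)&=e^{-\lambda}\big(u,\ e^{\gamma}(v+|u|^{1+\alpha})\big),& h_3(z)&=e^{-\lambda}(u+v,\ v/2).
\end{align*}
For each $a\in\mathcal A$ there is a compactly supported isotopy $h_a^t$, of class $C^{1+\alpha}$ in $(t,z)$, with $h_a^0=\id$ and $h_a^1=h_a$ on $\{\|z\|\le2\}$. For orientation preserving affine maps this is isotopy extension. For the shear in $h_2$, use $(u,v)\mapsto(u,\varphi^{t\vartheta(u)}(v))$. Here $\vartheta$ is a smooth cutoff of $|u|^{1+\alpha}$ outside $[-2,2]$, and $\varphi^t$ is the flow of a compactly supported smooth field equal to $1$ on $[-6,6]$. Regard these isotopies as acting on a large flat torus, and define
\[
f(\xi,z)=\big(g(\xi),\ h_0^{\psi_0(\xi)}\circ h_1^{\psi_1(\xi)}\circ h_2^{\psi_2(\xi)}\circ h_3^{\psi_3(\xi)}(z)\big),\qquad\psi_a=\psi_{\{\xi_0=a\}}.
\]

\smallskip
\noindent(II) \emph{The points.}
Fix $n\ge1$. Let $x_n$ have fiber coordinate $e^{-\lambda n}z_*$, and base sequence equal to $0$ at times $i<-n$ and to $1$ at times $i\ge-n$. Its fiber coordinate is $z_*$ at all times $i\le-n$. The fiber derivative has norm $e^{-\lambda}$ along its whole orbit.

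Put $s_0=n$, $\ell_j=\lceil\alpha s_j/4\rceil$ and $s_{j+1}=s_j+2\ell_j+1$. Then
\begin{equation}\label{ell}
\gamma\ell_j\ge\alpha\lambda(s_j+\ell_j),\qquad \gamma i\le\alpha\lambda(s_j+i)+4\lambda\quad(0\le i\le\ell_j).
\end{equation}
Let $x_n'$ have fiber coordinate $0$. Its base sequence equals $1$ before time $n$, and reads $1^{\ell_j}2^{\ell_j}3$ on $[s_j,s_{j+1})$. Clearly $d(x_n,x_n')\to0$.

The derivatives of $h_1,h_2,h_3$ at $0$ are $e^{-\lambda}$ times $D^{-1},D,T$, where $D=\operatorname{diag}(1,e^\gamma)$ and $T(u,v)=(u+v,v/2)$. Note that $\|T^r\|\le3$ for $r\ge0$. A complete word $1^{\ell_j}2^{\ell_j}3$ contributes $T$. So the fiber derivative of $f^i$ at $f^l(x_n')$, for $i\ge0$, has the form $e^{-\lambda i}D^{-b}T^rD^a$ with $b,r\ge0$. By \eqref{ell}, $\gamma a\le\alpha\lambda|l|+4\lambda$. Its norm is therefore at most $3e^{4\lambda}e^{\vep|l|}e^{-\lambda i}$.

Let $E^u$ be the unstable line of $g$, let $E^s$ be its orthogonal complement, and let $E^c=0$. We conclude that $x_n,x_n'\in\Lambda_k$ as soon as $e^{\vep k}\ge3e^{4\lambda}$.

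\smallskip
\noindent(III) \emph{No shadowing.}
Let $\eta=\min\{\eta_0,1\}$ and suppose that $y$ exists. By (H1), its base sequence is that of $x_n$ in the past and that of $x_n'$ in the future. Let $(u_i,v_i)$ be its fiber coordinate at time $i$. Since $h_0^{-1}$ expands, $(u_{-n},v_{-n})=z_*$. So $(u_0,v_0)=(e^{-\lambda n},0)$, and $u_i>0$, $v_i\ge0$ for all $i\ge0$.

The number $e^{\lambda i}u_i$ has a constant value $U_j$ on $[s_j,s_{j+1})$. The first letter $2$ of this interval acts at time $s_j+\ell_j$. Just before the letter $3$ acts we therefore have, by \eqref{ell},
\[
e^{\lambda i}v_i\ge e^{\gamma\ell_j}e^{-\alpha\lambda(s_j+\ell_j)}U_j^{1+\alpha}\ge U_j^{1+\alpha}.
\]
Hence $U_{j+1}\ge U_j+U_j^{1+\alpha}$. It follows that $U_j\to\infty$, and then that $\ln U_j\ge c(1+\alpha)^j$ for some $c>0$ and all large $j$. On the other hand $s_{j+1}\le(1+\alpha/2)s_j+3$, so $s_j=O((1+\alpha/2)^j)$. Thus $u_{s_j}=e^{-\lambda s_j}U_j\to\infty$, which contradicts $u_{s_j}\le1$.
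\end{proof}

\section{Necessity of the H\"older condition}\label{modulus}

The two remaining constructions use the same observation. If a small shear is inserted between a matrix and its inverse, the norm of the product is almost the square of the norm of the matrix. This is in the spirit of Walters' nonuniform cocycles \cite{Wal}. As in \cite{BCS}, the resulting exponent survives in the limit by upper semicontinuity.

\subsection{Shears}
For a unit vector $\ee\in\R^2$ let $N_\ee z=\det(\ee,z)\ee$.

\begin{Lemma}\label{shear}
Let $P\in SL(2,\R)$ and $t>0$. There are unit vectors $\ee,\ee'$ such that $S=P^{-1}(I+tN_\ee)P$ has norm at least $t\|P\|^2$, and $(I-tN_{\ee'})S$ has spectral radius at least $t^2\|P\|^2$.
\end{Lemma}

\begin{proof}
Since $\|P^{-1}\|=\|P\|$, there are unit vectors $\ee,\ee''$ with $P^{-1}\ee=\|P\|\ee''$. From $\det(\ee,Pz)=\det(P^{-1}\ee,z)$ we get $S=I+t\|P\|^2N_{\ee''}$. Take $\ee'\perp\ee''$. Then $\operatorname{tr}(N_{\ee'}N_{\ee''})=-1$, so $(I-tN_{\ee'})S$ has trace $2+t^2\|P\|^2$ and determinant $1$.
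\end{proof}

Fix a smooth function $\vartheta$ which equals $1$ near $0$ and vanishes on $[1,\infty)$. Let $\Psi_{\ee,t,r}$ be the time-$t$ map of the vector field $\vartheta(\|z\|/r)N_\ee z$. It is the identity outside $B(0,r)$, it equals $I+tN_\ee$ near $0$, and its inverse is $\Psi_{\ee,-t,r}$. By scaling, there is $c_0\ge1$ such that for $|t|\le1$,
\begin{equation}\label{Psi}
\|D\Psi_{\ee,t,r}-I\|\le c_0|t|,\qquad\|D^2\Psi_{\ee,t,r}\|\le c_0|t|/r .
\end{equation}
Every modulus satisfies $\min\{1,s/r\}\le\omega(s)/\omega(r)$. So for $r\le1$ we also have
\begin{equation}\label{Psiomega}
\|\Psi_{\ee,t,r}-\id\|_{C^{1,\omega}}=O(|t|/\omega(r)).
\end{equation}

\subsection{The construction}

\begin{proof}[\bf Proof of Theorem \ref{thC}]
Corollary \ref{closing} and the remark after Definition \ref{def} show that (i) implies (ii). Assume from now on that $\omega$ is not H\"older. Then
\begin{equation}\label{nonholder}
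\varliminf_{s\to\infty}\frac1s\ln\frac1{\omega(e^{-s})}=0 .
\end{equation}
As $\omega$ is monotone, this remains true when $s$ is restricted to an arithmetic progression.

\smallskip
\noindent(I) \emph{Words.}
Take the horseshoe of Section \ref{range} with alphabet
\[
\mathcal A=\{0,a,u,v,w,\bar a,\bar u,\bar v,\bar w\}.
\]
The \emph{tokens} of level $0$ are $a$ and $\bar a$. The six tokens of level $n\ge1$ are $u_n=u0^n$, $\bar u_n=\bar u0^n$, and likewise $v_n,\bar v_n,w_n,\bar w_n$. A token of level $n\ge1$ \emph{occurs at $i$} in $\xi\in\Sigma$ if it equals $\xi_i\cdots\xi_{i+n}$ and $\xi_{i+n+1}\ne0$. For a string of tokens $W$, let $\bar W$ be obtained by reversing the order of the tokens and exchanging barred and unbarred ones. With integers $N_n\ge2^n$ to be chosen, set $W_0=W_0'=a$ and
\[
X_n=(W_{n-1}W_{n-1}')^{N_n},\qquad W_n=X_nu_n\bar X_nv_n,\qquad W'_n=X_nu_n\bar X_nw_n .
\]
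For $n\ge1$ the words $W_n$ and $W_n'$ differ in exactly one letter. Their common length is $p_n=4N_np_{n-1}+2(n+1)$, where $p_0=1$.

\smallskip
\noindent(II) \emph{Fiber maps.}
We attach to each token $\tau$ a diffeomorphism $[\tau]$ of $\T^2=\R^2/\Z^2$ fixing $0$, with $[\bar\tau]=[\tau]^{-1}$. For a string $W$, we let $[W]$ be the composition in which the leftmost token acts first. Thus $[\bar W]=[W]^{-1}$.

Let $h^s$ be a smooth flow on $\T^2$ which fixes $0$ and has $D_0h^1=\operatorname{diag}(e,e^{-1})$. Put $[a]=h^1$, and let $L\ge2$ bound $\|Dh^{\pm1}\|$. For $n\ge1$ define
\[
b_n=(10B^2)^{-p_n},\qquad r_n=(8L)^{-p_n}b_n,\qquad t_n=\frac{\omega(r_n)}{12c_0\,\omega(1)\,(2B)^n}.
\]
Apply Lemma \ref{shear} to $P=D_0[X_n]$ and $t=t_n$, and set
\[
[u_n]=\Psi_{\ee,t_n,r_n},\qquad [v_n]=[w_n]=\Psi_{\ee',-t_n,r_n}.
\]
Write the spectral radius of $D_0[W_n]=D_0[W_n']$ as $e^{\gamma_np_n}$, so that $\gamma_0=1$. We have $D_0[X_n]=(D_0[W_{n-1}])^{2N_n}$ and $D_0[W_n]=(I-t_nN_{\ee'})S$. The lemma gives
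\[
\gamma_n\ge\Big(1-\frac{2(n+1)}{p_n}\Big)\gamma_{n-1}-\frac2{p_n}\ln\frac1{t_n}.
\]
As $N_n$ varies, $p_n$ runs through an arithmetic progression, and $\ln(1/r_n)$ is a fixed multiple of $p_n$. By \eqref{nonholder} we can choose $N_n$ so that $\gamma_n\ge\gamma_{n-1}-2^{-n-1}$. Hence $\gamma_n\ge1/2$ for all $n$.

\smallskip
\noindent(III) \emph{The diffeomorphism.}
For a token $\tau$ of positive level, let $Y_\tau=[\tau]-\id:\T^2\to\R^2$. Let $\psi_\tau$ be the function given by (H2) for the set where $\tau$ occurs at $0$. Let $Z_n$ be the set of $\xi$ in which one and the same token among $v_n,w_n,\bar v_n,\bar w_n$ occurs both at $0$ and at $p_n$. Put
\[
s=\psi_{\{\xi_0=a\}}-\psi_{\{\xi_0=\bar a\}},\qquad b=\sum_{n\ge1}b_n\psi_{Z_n},
\]
and define
\[
f(\xi,z)=\Big(g(\xi),\ h^{s(\xi)}\Big(z+\sum_\tau\psi_\tau(\xi)Y_\tau(z)\Big)+(b(\xi),0)\Big).
\]
Since $\|\psi_{Z_n}\|_{C^2}\le B^{2p_n}$, the function $b$ is $C^2$. For $\tau$ of level $n$, (H2) and \eqref{Psiomega} give $\|\psi_\tau Y_\tau\|_{C^{1,\omega}}=O(2^{-n})$. So $f$ is $C^{1,\omega}$. By \eqref{Psi} we have $\sum_\tau\|DY_\tau\|\le1/2$, so $f$ is a diffeomorphism. Over $\Sigma$, the fiber map is $[\tau]$ at the first letter of a token $\tau$ and the identity at a letter $0$, followed in each case by the translation by $(b(\xi),0)$.

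Let $\mathcal O_k\subset\Sigma$ be the union of the four periodic orbits obtained by repeating $W_k$, $W_k'$, $\bar W_k$ or $\bar W_k'$. We claim that
\begin{equation}\label{nokick}
\mathcal O_k\cap Z_n=\emptyset\qquad\text{for }n\ne k .
\end{equation}
For $n>k$ no token of level $n$ occurs. For $n<k$, each sequence in $\mathcal O_k$ is a concatenation of copies of $W_nW_n'$, copies of $\overline{W_nW_n'}$ and tokens of level greater than $n$. The first word contains $v_n$ and $w_n$ once each, and neither $\bar v_n$ nor $\bar w_n$. For the second word it is the other way round. So two occurrences of the same one of these four tokens are at least $2p_n$ apart. This proves \eqref{nokick}.

\smallskip
\noindent(IV) \emph{The measure.}
Let $\nu_k$ be the periodic measure of $W_k^\infty$, and let $\nu_\infty$ be a weak$^*$ limit point of $\{\nu_k\}$. The sets $Z_n$ are open and closed in $\Sigma$, so $\nu_\infty(Z_n)=0$ by \eqref{nokick}.

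The fiber derivative at $z=0$ is a continuous cocycle $A:\Sigma\to SL(2,\R)$. Its integrated top exponent $\gamma(\nu)=\inf_l\frac1l\int\ln\|A^{(l)}\|\,d\nu$ is upper semicontinuous in $\nu$. Since $\gamma(\nu_k)=\gamma_k$, we get $\gamma(\nu_\infty)\ge1/2$.

Let $G_n$ be the open and closed set of $\xi\in\Sigma$ such that
\[
(\xi_0\cdots\xi_{p_n-1})^\infty\in\mathcal O_n\qquad\text{and}\qquad\xi_i=\xi_{i+p_n}\ \text{ for }|i|\le n.
\]
For $k>n$, the sequence $W_k^\infty$ consists of copies of $X_{n+1}$, copies of $\bar X_{n+1}$ and tokens of level $l>n$. The tokens of level $l$ fill a proportion at most $2(l+1)/p_l$. Consider a position in a copy of $X_{n+1}$ or $\bar X_{n+1}$ which is not among its first or last $2p_n$ positions. Since $W_n$ and $W_n'$ differ in only one letter, the first condition defining $G_n$ holds at this position. The second holds too, unless the position is within distance $n$ of one of these distinguished letters. Therefore
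\[
\nu_k(\Sigma\setminus G_n)\le\frac2{N_{n+1}}+\frac{2n+1}{p_n}+\sum_{l>n}\frac{2(l+1)}{p_l}.
\]
The same bound holds for $\nu_\infty$. It is summable in $n$, because $N_n\ge2^n$ and $p_n\ge4^n$. By the Borel--Cantelli lemma, $\nu_\infty$-almost every point lies in $G_n$ for all large $n$.

Choose an ergodic component $\nu$ of $\nu_\infty$ which has this last property, vanishes on all the $Z_n$, and has $\gamma(\nu)>0$. Then $m=\nu\times\delta_0$ is $f$-invariant and ergodic. Over $\Sigma$ the derivative of $f$ is block diagonal, so the exponents of $m$ are $\pm\kappa$ and $\pm\gamma(\nu)$. Thus $m$ is hyperbolic. By the definition of $G_n$, we have $f^{p_n}(x)\to x$ for $m$-almost every $x$.

\smallskip
\noindent(V) \emph{No shadowing.}
Let $\eta=\min\{\eta_0,1/10\}$. Let $x=(\xi,0)$ be $m$-typical, with $\xi\in G_n$, and suppose that an orbit $\eta$-shadows $\{x,\dots,f^{p_n-1}(x)\}^\infty$. Its fiber coordinate stays in the closed ball of radius $\eta$ about $0$. By (H1), its base lies in $\mathcal O_n$. The base orbit visits $Z_n$ exactly once in each period, and by \eqref{nokick} it visits no other $Z_l$. In each of the four cases, the fiber map over one period, starting just after a visit to $Z_n$, has the form
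\[
z\mapsto\Psi\circ[X_n]^{-1}\circ\Psi'\circ[X_n](z)+(b_n,0),
\]
where $\Psi$ and $\Psi'$ are the identity outside $B(0,r_n)$. The map $[X_n]^{-1}$ is $L^{p_n}$-Lipschitz. So the composition in this formula moves each point by at most $2r_n(1+L^{p_n})\le b_n/2$. Each period therefore increases the first fiber coordinate by an amount between $b_n/2$ and $3b_n/2$. The orbit must leave the ball, a contradiction.

Finally, $\varphi\circ f^{p_n}\to\varphi$ in $L^1(m)$ for continuous $\varphi$, and hence for all $\varphi\in L^1(m)$. So $m(\Gamma\cap f^{-p_n}\Gamma)\to m(\Gamma)$ for every measurable $\Gamma$. If $m(\Gamma)>0$ and $\beta>0$, then for large $n$ the point $x$ above can be chosen with $x,f^{p_n}(x)\in\Gamma$ and $d(x,f^{p_n}(x))<\beta$. As $E^c=0$, quasi-closing would give a periodic orbit which $\eta$-shadows this pseudo-orbit. So (ii) fails.
\end{proof}

\section{A hyperbolic measure without periodic orbits}\label{torus}

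We use approximation by conjugation, due to Anosov and Katok \cite{AK}. Write $R_\beta$ for the translation of $\T^2$ by $\beta$. A \emph{grid vector} is a vector $\beta=(a/p,a'/p')$, where $p\ne p'$ are primes, $p\nmid a$ and $p'\nmid a'$. It has order $q=pp'$, and its multiples form the grid $(\frac1p\Z\times\frac1{p'}\Z)/\Z^2$. Its \emph{cells} are the closed $\frac1p\times\frac1{p'}$ rectangles centered at the grid points. Every nonempty open set contains grid vectors with arbitrarily small cells.

\begin{Definition}
Let $H$ be a smooth diffeomorphism of $\T^2$, let $\beta$ be a grid vector of order $q$, and let $P\in SL(2,\R)$. We say that $(H,\beta)$ \emph{carries $P$ with frequency $\nu>0$} if there are integers
\[
0\le a_1<b_1<a_2<b_2<\dots<a_r<b_r<q,\qquad r\ge\nu q,
\]
such that $DH$ is a constant positive multiple of $I$ near each $a_j\beta$, and a constant positive multiple of $P$ near each $b_j\beta$. The multiples may depend on $j$. We call these integers the \emph{marks}.
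\end{Definition}

The first lemma almost squares the norm of $P$ and almost halves the frequency, at a small cost in the $C^1$ norm.

\begin{Lemma}\label{double}
Let $(H,\beta)$ carry $P$ with frequency $\nu\ge2/q$, and let $0<t\le1$. There is a smooth diffeomorphism $h$, preserving each cell, such that $(Hh,\beta)$ carries a matrix $S$ with $\|S\|\ge t\|P\|^2$ with frequency $(\nu-1/q)/2$. Moreover, $F=HR_\beta H^{-1}$ and $\tilde F=HhR_\beta(Hh)^{-1}$ satisfy
\[
\|D\tilde F^{\pm1}-DF^{\pm1}\|_\infty\le2c_0t\,\|DF^{\pm1}\|_\infty .
\]
\end{Lemma}

\begin{proof}
Take $\ee$ and $S$ from Lemma \ref{shear}. For small $\rho>0$ put $\Phi=P^{-1}\circ\Psi_{\ee,t,\rho}\circ P$, which equals $S$ near $0$. Let $h_i$ be the copy of $\Phi$ centered at $i\beta$. It is supported inside the cell of $i\beta$. Let $h$ be the product of the $h_i$ over
\[
i\in\mathcal I=\bigcup_{1\le j\le r/2}[b_{2j-1},b_{2j}].
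\]
For $j\le r/2$ we have $a_{2j-1}\notin\mathcal I$ and $a_{2j}\in\mathcal I$. So $D(Hh)$ is a positive multiple of $I$ near $a_{2j-1}\beta$, and a positive multiple of $S$ near $a_{2j}\beta$. These $\lfloor r/2\rfloor$ pairs are the new marks.

Let $K_i=Hh_iH^{-1}$. Since $FK_i=K_{i+1}F$, the modifications cancel except where the orbit enters or leaves $\mathcal I$. Precisely, $\tilde F=K_bF$ on $F^{-1}(\operatorname{supp}K_b)$ for $b=b_{2j-1}$, and $\tilde F=FK_b^{-1}$ on $\operatorname{supp}K_b$ for $b=b_{2j}$, where $j\le r/2$. Elsewhere $\tilde F=F$.

Near $b\beta$ the map $H$ is affine, with linear part $cP$ for some $c>0$. So for small $\rho$, the map $K_b$ is the copy of $\Psi_{\ee,t,c\rho}$ centered at $H(b\beta)$. By \eqref{Psi}, $\|DK_b^{\pm1}-I\|\le c_0t$. Also $K_b^{\pm1}\to\id$ uniformly as $\rho\to0$. The estimate follows from the chain rule and the uniform continuity of $DF^{\pm1}$.
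\end{proof}

The second lemma allows us to change the translation while keeping almost the same frequency.

\begin{Lemma}\label{refine}
Let $(H,\beta)$ carry $P$ with frequency $\nu$, and let $0<\nu'<\nu$. There is a smooth diffeomorphism $h$, commuting with $R_\beta$ and preserving each cell of $\beta$, such that $(Hh,\beta')$ carries $P$ with frequency $\nu'$ for every grid vector $\beta'$ which is close enough to $\beta$ and has small enough cells.
\end{Lemma}

\begin{proof}
The \emph{$s$-core} of a cell is its image under the homothety of ratio $s$ about its center. Fix $0<s<s'<1$ with $s^2\nu>\nu'$. Let $h$ be a product of two circle diffeomorphisms which commutes with the grid translations, preserves each cell, and acts on each $s'$-core as the homothety about the center with one fixed small ratio. If this ratio is small enough, then $D(Hh)$ is a constant positive multiple of $I$ on the $s'$-core at $a_j\beta$, and of $P$ on the $s'$-core at $b_j\beta$.

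Let $q'$ be the order of $\beta'$. Let $V$ be the set of integers $l\in[0,q'-q]$ such that $l\beta'$ lies in the $s$-core at $0$. If $\beta'$ is close to $\beta$, then for $l\in V$ and $0\le i<q$ the point $(l+i)\beta'$ lies in the interior of the $s'$-core at $i\beta$. In particular, distinct elements of $V$ differ by at least $q$. So the numbers $l+a_j$ and $l+b_j$, for $l\in V$, are marks for $(Hh,\beta')$. As the cells of $\beta'$ shrink, its grid equidistributes and $\#V/q'\to s^2/q$. Hence $r\,\#V/q'>\nu'$ once they are small enough.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thD}]
\noindent(I) \emph{The induction.}
Let $P_0=\operatorname{diag}(4,1/4)$. Take any grid vector $\beta$, of order $q$, and a smooth diffeomorphism with derivative $I$ near $0$ and $P_0$ near $\beta$. This pair carries $P_0$ with frequency $1/q$. Put $\nu=1/(3q)$ and $\nu_n=2^{-n}(1+2^{-n})\nu$. Then $\nu_0<1/q$ and $\nu_{n+1}<\nu_n/2$. Enumerate as $\mathcal L_0,\mathcal L_1,\dots$ the closed nowhere dense sets $\{z\in\T^2:\langle k,z\rangle\in\Z\}$, for $k\in\Z^2\setminus\{0\}$.

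We construct pairs $(H_n,\beta_n)$ carrying matrices $P_n$ with frequency $\nu_n$, and nested closed balls $\Omega_n$ centered at $\beta_n$. Writing $q_n$ for the order of $\beta_n$ and $f_n=H_nR_{\beta_n}H_n^{-1}$, we require:
\begin{itemize}
\item[(a)] the cells of $\beta_n$ and their images under $H_n$ have diameter at most $2^{-n}$;
\item[(b)] $\nu_n\ge2/q_n$ and $(\nu_n-1/q_n)/2>\nu_{n+1}$;
\item[(c)] $\Omega_n$ has positive radius at most $2^{-n}$ and is disjoint from $\mathcal L_n$;
\item[(d)] $H_n^{-1}H_{n+1}$ preserves each cell of $\beta_n$, and $\|P_{n+1}\|\ge2^{-n}\|P_n\|^2$;
\item[(e)] $\|Df_{n+1}^{\pm1}-Df_n^{\pm1}\|_\infty\le3c_02^{-n}\|Df_n^{\pm1}\|_\infty$.
\end{itemize}
Lemma \ref{refine} provides $(H_0,\beta_0)$ and $\Omega_0$ satisfying (a)--(c). Given stage $n$, apply Lemma \ref{double} with $t=2^{-n}$, and then Lemma \ref{refine} with $\nu'=\nu_{n+1}$. This is allowed by (b), and it produces $H_{n+1}$ and $P_{n+1}$ satisfying (d). The second conjugacy commutes with $R_{\beta_n}$, so $H_{n+1}R_{\beta_n}H_{n+1}^{-1}$ is the map $\tilde F$ of Lemma \ref{double}. Now choose a grid vector $\beta_{n+1}\in\operatorname{int}\Omega_n\setminus\mathcal L_{n+1}$. We take it so close to $\beta_n$, and with cells so small, that the conclusion of Lemma \ref{refine} holds, together with (e) and with (a), (b) at stage $n+1$. Then choose $\Omega_{n+1}$.

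\smallskip
\noindent(II) \emph{The limit.}
By (a) and (d), both $H_n$ and $H_n^{-1}$ are uniformly Cauchy. So they converge to a homeomorphism $H$ and to its inverse. By (c), $\beta_n$ converges to a vector $\beta_\infty$ for which $R_{\beta_\infty}$ is minimal. By (e), the sequences $Df_n^{\pm1}$ are bounded and uniformly Cauchy. Hence $f_n$ converges in the $C^1$ topology to the $C^1$ diffeomorphism $f=HR_{\beta_\infty}H^{-1}$. Its unique invariant measure is $m=H_*\mathrm{Leb}$. Let $\chi^-\le\chi^+$ be the exponents of $m$.

\smallskip
\noindent(III) \emph{The exponents.}
The measure $(H_n)_*\mathrm{Leb}$ is $f_n$-invariant, and $f_n^{q_n}=\id$. So $\ln|\det Df_n|$ has integral zero with respect to it. In the limit,
\begin{equation}\label{sum}
\chi^++\chi^-=\int\ln|\det Df|\,dm=0 .
\end{equation}

For a diffeomorphism $F$ put $\Theta_l(F,x)=\ln(\|D_xF^l\|\,\|(D_xF^l)^{-1}\|)$. This is nonnegative and subadditive along orbits. By (d),
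\[
2^{-n}\ln\|P_n\|\ge\ln4-\sum_{j\ge0}j2^{-j-1}\ln2=\ln2 .
\]
At stage $n$, some pair of marks has $l_n:=b_j-a_j\le1/\nu_n\le2^n/\nu$. At $x_n=H_n(a_j\beta_n)$, the derivative of $f_n^{l_n}$ is a positive multiple of $P_n$. Thus
\[
\Theta_{l_n}(f_n,x_n)=2\ln\|P_n\|\ge2^{n+1}\ln2\ge(2\nu\ln2)\,l_n .
\]
Since $\Theta_1(f_n,\cdot)$ is uniformly bounded, the first inequality forces $l_n\to\infty$. Every limit point of $m_n=\frac1{l_n}\sum_{0\le i<l_n}\delta_{f_n^i(x_n)}$ is therefore $f$-invariant, and so $m_n\to m$.

Fix $l\ge1$. Cut the orbit segment of $x_n$ into blocks of length $l$ and two shorter end pieces, and average over the $l$ possible offsets. By subadditivity,
\[
2\nu\ln2\le\frac1{l_n}\Theta_{l_n}(f_n,x_n)\le\frac1l\int\Theta_l(f_n,\cdot)\,dm_n+O(l/l_n).
\]
Letting $n\to\infty$ and then $l\to\infty$, we obtain $\chi^+-\chi^-\ge2\nu\ln2$. Together with \eqref{sum}, this gives $\chi^+=-\chi^-\ge\nu\ln2>0$.
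\end{proof}

\end{document}
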